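\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbV}{\mathbb V}
\newcommand{\gp}{\mathfrak p}
\newcommand{\W}{\mathrm W}
\newcommand{\Wc}{\tilde{\mathrm W}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\sF}{\mathsf F}
\newcommand{\sH}{\mathsf H}
\newcommand{\Bl}{Bl}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\too}{\longrightarrow}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{mainlem}[thm]{Main Lemma}
\newtheorem{lem}[thm]{Lemma}
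\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{nota}[thm]{Notation}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\title[The connecting homomorphism along a closed subset]{The connecting homomorphism for Witt groups along an arbitrary closed subset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Along every closed subset of codimension at least two, the connecting homomorphism for Witt groups is described by restricting to the exceptional fiber of a blow-up and pushing forward. Neither regularity nor an auxiliary fibration is needed, and the bound on the codimension is sharp. For Hermitian $K$-theory of regular schemes, we determine exactly which classes admit the analogous description.
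\end{abstract}

\maketitle

\section{Introduction}

Witt groups of schemes are usually computed by cutting the scheme into a closed and an open part. The hard step is then to identify the connecting homomorphism of the localization sequence, whose definition in~\cite{Balmer00} is purely categorical. Balmer and Calm\`es~\cite{BC09} found a situation in which this homomorphism is a composition of pull-backs and push-forwards through a blow-up, and used it to compute the Witt groups of Grassmannians~\cite{BC12}. We prove that such a description exists for every closed subset of codimension at least two.

\begin{setup}\label{setup}
All schemes are separated, noetherian and of finite Krull dimension, and $2$ is invertible on them. Let $X$ be a scheme admitting a dualizing complex, let $Z\subset X$ be a closed subset and put $U=X-Z$. We say that $Z$ has \emph{codimension at least two} if $\dim\cO_{X,z}\geq2$ for all $z\in Z$. Once a closed subscheme structure on $Z$ is chosen, we have the blow-up $\Bl$ and its exceptional fiber $E$, an effective Cartier divisor:
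$$
\xymatrix{Z\ar[r]^-{\iota}&X&U\ar[l]_-{\upsilon}\ar[ld]^-{\tilde\upsilon}\\
E\ar[r]_-{\tilde\iota}\ar[u]^-{\tilde\pi}&\Bl\ar[u]^-{\pi}}
$$
For a dualizing complex $K$ on $X$, we study the connecting homomorphism of coherent Witt groups
$$\partial:\Wc^i(U,K|_U)\too\Wc^{i+1}_Z(X,K).$$
If $X$ is regular and $K=L$ is a line bundle, these are the usual Witt groups $\W^*$.
\end{setup}

Here is the result that we generalize.

\begin{thm}[{Balmer--Calm\`es~\cite[Thm.~1.4]{BC09}}]\label{BC_thm}
Let $X$ and $Z$ be regular and connected, with $Z$ of codimension $c\geq2$. Assume that there is a morphism $\tilde\alpha:\Bl\to Y$ to a regular scheme whose restriction $\alpha:U\to Y$ is a Zariski locally trivial bundle of affine spaces. For a line bundle $L$ on $X$, define $\lambda(L)\in\mathbb Z$ by $\tilde\alpha^*(\alpha^*)^{-1}(L|_U)\cong\pi^*L\otimes\cO(\lambda(L)E)$. If $\lambda(L)\equiv c \bmod 2$, then
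$$\partial=\iota_*\,\tilde\pi_*\,\tilde\iota^*\,\tilde\alpha^*(\alpha^*)^{-1}.$$
Otherwise $\partial=0$.
\end{thm}

There is a version for singular schemes with further hypotheses~\cite[Thm.~5.1]{BC09}. Hudson, Martirosian and Xie~\cite{HMX} applied the theorem to spinor varieties, and they report that the homogeneous varieties of types C and E do not fit its hypothesis. Huang and Xie extended the theorem to Hermitian $K$-theory, still assuming regularity and the existence of $\tilde\alpha$~\cite[Thm.~1.1]{HX23}. A variant with two successive blow-ups, due to Martirosian for Witt groups, is developed in~\cite[App.~C]{HX25}.

The role of $\tilde\alpha$ is to extend Witt classes from $U$ to $\Bl$. We show that this can always be done, provided that one chooses the scheme structure on $Z$ correctly.

\begin{mainthm}\label{main_thm}
In Setup~\ref{setup}, let $Z$ have codimension at least two. Then $Z$ has a closed subscheme structure such that, for every dualizing complex $K$ on $X$ and every $i\in\mathbb Z$, the restriction
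$$\tilde\upsilon^*:\Wc^i\big(\Bl,\pi^!K\otimes\cO(E)\big)\too\Wc^i(U,K|_U)$$
is split surjective. For any section $\sigma$ of it, we have
$$\partial=\iota_*\circ\tilde\pi_*\circ\tilde\iota^*\circ\sigma\,.$$
\end{mainthm}

Thus one blow-up serves for all degrees and all twists. There is no auxiliary scheme and no parity condition, $X$ and $Z$ may be singular, and $Z$ need not be a local complete intersection. The statement is false in codimension one, and it is false in general for the reduced structure on $Z$ (Proposition~\ref{sharp_prop}). A closed subset of any codimension can still be treated by passing to $X\times\bbA^2$ (Corollary~\ref{any_cor}).

For a class that extends to $\Bl$, the formula is due to Balmer and Calm\`es; see Proposition~\ref{formula_prop}. What we add is the existence of the extension. We build the center of the blow-up one stratum at a time, so that the reduced fibers of $\pi$ are projective spaces. Those of odd dimension have no Witt groups for the relevant twist, by a theorem of Walter~\cite{Walter03}. Those of even dimension do, and we deal with them by making one equation of the center a square. The resulting center is not canonical and its blow-up is usually singular, so coherent Witt groups are needed even when $X$ is regular.

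\begin{exa}\label{affine_exa}
Let $Z$ be the origin of $\bbA^c$ over a field, with $c\geq2$. For $c$ even, the reduced point works. For $c$ odd it does not, and the proof produces the ideal $(x_1,\dots,x_{c-1},x_c^2)$ instead.
\end{exa}

In Hermitian $K$-theory, the formula of Huang and Xie contains a multiplication by the Bott element $\eta$, which the forgetful map $\sF$ to $K$-theory kills. So it can only hold for classes whose $K$-theoretic boundary vanishes. We prove that this is the only obstruction.

\begin{thm}\label{GW_thm}
Let $X$ be regular and let $Z$ be a closed subset of codimension at least two. Give $Z$ the scheme structure of Construction~\ref{explicit_cons}. For every line bundle $L$ on $X$ and every $w\in\GW^{[n]}_i(U,L)$, the following are equivalent:
\begin{enumerate}
\item[(i)] The class $\sF(w)\in K_i(U)$ has zero boundary, that is, it extends to $X$.
\item[(ii)] The class $w$ is the restriction of a class $y$ in the coherent Grothendieck--Witt group $\GW_i^{[n]}\big(\Bl,\pi^!L\otimes\cO(E)\big)$.
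\end{enumerate}
In that case $\partial(w)=\pm\,\eta\,\iota_*\tilde\pi_*\tilde\iota^*(y)$, with a sign depending only on the degrees. If $Z$ is regular of even codimension, the same holds for the reduced structure.
\end{thm}

Section~\ref{reg_sec} discusses regular schemes and shows that the Main Theorem is sharp. Section~\ref{sing_sec} fixes the formalism for singular schemes and states the inductive step, Main Lemma~\ref{main_lem}. This lemma is proved in Section~\ref{arg_sec}, and the Main Theorem follows in Section~\ref{main_sec}. Section~\ref{GW_sec} proves Theorem~\ref{GW_thm} by a second, explicit construction. Appendix~\ref{app} collects the facts we use about projective bundles and prime ideals.

\section{The regular case}\label{reg_sec}

In this section $X$ is regular and $L$ is a line bundle on it. If $Z$ is regular of codimension $c$, then $\Bl$ and $E$ are regular, and by~\cite[Prop.~A.11]{BC09} the twist of the Main Theorem is
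\begin{equation}\label{twist_eq}
\pi^!L\otimes\cO(E)\cong\pi^*L\otimes\cO(cE).
\end{equation}
For $c\geq2$ the units of $U$ extend to $X$, so this isomorphism can be normalized to be the identity over $U$.

The case of even $c$ follows at once from known results. Applying the projective bundle theorem to the exceptional fiber is an idea already used in~\cite{HMX}.

\begin{prop}\label{even_prop}
If $Z$ is regular of even codimension $c\geq2$, then
$$\tilde\upsilon^*:\W^i\big(\Bl,\pi^*L\otimes\cO(cE)\big)\too\W^i(U,L|_U)$$
is bijective, and $\partial=\iota_*\tilde\pi_*\tilde\iota^*(\tilde\upsilon^*)^{-1}$.
\end{prop}

\begin{proof}
By d\'evissage, the groups with support in $E$ are Witt groups of the $\bbP^{c-1}$-bundle $E\to Z$, for a twist of degree $-c-1$ on the fibers. They vanish by Lemma~\ref{proj_lem}, so $\tilde\upsilon^*$ is bijective. The formula is~\cite[Main Lemma~3.5\,(B)]{BC09}.
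\end{proof}

When $c$ and $\lambda(L)$ are even, the map $\tilde\alpha^*(\alpha^*)^{-1}$ of Theorem~\ref{BC_thm} is therefore just $(\tilde\upsilon^*)^{-1}$, up to square-periodicity. The next result explains why the Main Theorem has the form it has.

\begin{prop}\label{sharp_prop}
Let $Z$ be nonempty and nowhere dense.
\begin{enumerate}
\item[(A)] If $Z$ is regular of odd codimension, then for the reduced structure and $K=\cO_X$, the map $\tilde\upsilon^*$ of the Main Theorem is not surjective.
\item[(B)] If $Z$ has a point $z$ of codimension one, then for every scheme structure on $Z$ there is a line bundle $K=L$ for which $\tilde\upsilon^*$ is not surjective.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\xi$ be a generic point of $E$ whose local ring is a discrete valuation ring, with uniformizer $t$. Suppose that the twist is trivialized on $U$, and that this trivialization has order $m$ at $\xi$. In a local basis at $\xi$, the form $\langle1\rangle$ on $U$ becomes $\langle ut^m\rangle$ with $u$ a unit. For $m$ odd, its second residue is nonzero, so it does not extend.

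In (A) we have $m=c$ by~\eqref{twist_eq}. In (B), $\pi$ is an isomorphism over $\Spec\cO_{X,z}$. The line bundles $\cO_X$ and $\cO(\overline{\{z\}})$ are trivialized on $U$ and give consecutive values of $m$ at $z$.
\end{proof}

\begin{exa}
In codimension one, even the formula for $\partial$ can fail, for all choices of twist and of $\sigma$. Take $X=\bbA^1_\bbQ$ and $Z=\Spec\bbQ(\sqrt2)$. Every blow-up along $Z$ is $X$ itself, and all line bundles are trivial. Since $\W^1(X)=0$, the map $\partial$ is onto $\W^1_Z(X)\cong\W(\bbQ(\sqrt2))$, a group of rank two. It cannot factor through $\W^0(X)=\W(\bbQ)$, which has rank one.
\end{exa}

\section{The non-regular case}\label{sing_sec}

We return to Setup~\ref{setup}. The following notation absorbs the relative canonical bundles and the shifts.

\begin{nota}\label{W_nota}
Fix a dualizing complex $K$ on $X$. For $p:V\to X$ of finite type, $K_V:=p^!K$ is a dualizing complex on $V$. For a line bundle $M$ on $V$, put
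$$\Wc^i(V;M):=\Wc^i(V,K_V\otimes M),\qquad \Wc^i(V):=\Wc^i(V;\cO_V).$$
We do not indicate restrictions of $M$ to subschemes.
\end{nota}

\begin{rem}\label{facts_rem}
We use three standard properties; see also~\cite[\S\,3]{BC09}.
\begin{enumerate}
\item[(W1)] A proper $X$-morphism $u:V'\to V$ induces $u_*:\Wc^i(V';u^*M)\to\Wc^i(V;M)$. This is functorial and commutes with restriction to open subsets of $V$~\cite{CH11}.
\item[(W2)] For a closed subscheme $V_0\subset V$, localization~\cite{Balmer00} and d\'evissage~\cite{Gille07} give a long exact sequence
$$\Wc^i(V_0;M)\to\Wc^i(V;M)\to\Wc^i(V-V_0;M)\xrightarrow{\ \delta\ }\Wc^{i+1}(V_0;M).$$
It depends only on the set underlying $V_0$. It is natural for restriction to open subsets, and for push-forward from $(V',u^{-1}V_0)$. For $Z\subset X$ we have $\partial=\iota_*\delta$.
\item[(W3)] Tensoring $M$ with the square of a line bundle $M'$ does not change the groups. These isomorphisms commute with restriction to open subsets. For $M'=\cO(D)$, the isomorphism is the identity away from the support of the Cartier divisor $D$.
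\end{enumerate}
By exactness, the first map of (W2) is split injective in all degrees if and only if the second is split surjective in all degrees.
\end{rem}

Give $Z$ any scheme structure. Since $E$ is a Cartier divisor, $K_E[1]$ is the derived restriction of $K_{\Bl}\otimes\cO(E)$ to $E$. So there is a pull-back
$$\tilde\iota^*:\Wc^i(\Bl;\cO(E))\too\Wc^{i+1}(E).$$

\begin{prop}[Balmer--Calm\`es]\label{formula_prop}
For every $y\in\Wc^i(\Bl;\cO(E))$ we have $\partial(\tilde\upsilon^*y)=\iota_*\tilde\pi_*\tilde\iota^*(y)$.
\end{prop}

\begin{proof}
By~\cite[Lemma~4.2\,(B)]{BC09}, applied near each connected component of $E$, the map $\delta:\Wc^i(U)\to\Wc^{i+1}(E)$ of the pair $(\Bl,E)$ sends $\tilde\upsilon^*y$ to $\tilde\iota^*y$. That lemma needs no regularity. Now push forward along $\pi$, using (W2).
\end{proof}

It remains to find a center for which $\tilde\upsilon^*$ is split surjective. The induction needs a second property.

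\begin{defi}\label{good_def}
Let $X_0\subset X$ be an open subset containing $U$. Let $J\subset\cO_{X_0}$ be a coherent ideal with zero set $Z\cap X_0$, with blow-up $B$ and exceptional divisor $E$. We call $J$ \emph{good} if the following hold.
\begin{enumerate}
\item[(a)] For every dualizing complex $K$ on $X$, the restriction $\Wc^*(B;\cO(E))\to\Wc^*(U)$ is split surjective.
\item[(b)] There are a closed subset $T\subset E$, of codimension at least two in $B$, and a Cartier divisor $D$ on $B-T$, zero on $U$, such that $E=2D$ on $B-T$.
\end{enumerate}
\end{defi}

\begin{mainlem}\label{main_lem}
Let $Z$ have codimension at least two, and let $J$ be a good ideal on $X_0\neq X$. Then there are an open subset $X_1\supsetneq X_0$, an odd integer $a$ and a good ideal $J'$ on $X_1$ such that $J'|_{X_0}=J^a$.
\end{mainlem}

\section{The main argument}\label{arg_sec}

This section proves Main Lemma~\ref{main_lem}. Let $B,E,T,D$ be as in Definition~\ref{good_def}. Choose a generic point $z$ of $X-X_0$, and put $R=\cO_{X,z}$ and $d=\dim R\geq2$. Choose an affine neighborhood $Q=\Spec A$ of $z$ such that $S:=Q-X_0$ is irreducible, with generic point $z$. Give $S$ its reduced structure and let $\gp\subset A$ be its ideal. We may shrink $Q$ around $z$.

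Extend $J$ from $Q-S$ to an ideal of $A$ and multiply it by $\gp$. This gives an ideal $J_0\subset\gp$ with zero set $Z\cap Q$. Its blow-up $B_0=\Proj\bigoplus_n J_0^n$ agrees with $B$ over $Q-S$. An element of $J_0^n$, placed in degree $n$, is a section of $\cO_{B_0}(n)=J_0^n\cO_{B_0}$, and its \emph{zeros} are those of this section.

\begin{lem}\label{equations_lem}
After shrinking $Q$, there are an odd integer $a$, an element $s\in J_0$, a point $\gamma\in U\cap\Spec R$ with $\dim\cO_{X,\gamma}=d-1$, and elements $t_0,\dots,t_{d-1}\in J_0^a$, placed in degree $a$, such that:
\begin{enumerate}
\item[(i)] $t_0=s^{2a}$, and its zero set is the preimage of $\{s=0\}\subset Q$;
\item[(ii)] $t_0$ and $t_1$ vanish on the part of $T$ lying over $Q$;
\item[(iii)] $t_1,\dots,t_{d-1}$ vanish at $\gamma$;
\item[(iv)] all common zeros of $t_0,\dots,t_{d-1}$ lie over $S$.
\end{enumerate}
\end{lem}

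\begin{proof}
Let $B^\circ$ be the preimage of $\Spec R-\{z\}$ in $B$. The scheme $B_0\otimes_AR$ has dimension at most $d$ by the dimension inequality~\cite[Thm.~15.5]{Matsumura}. It is proper over $R$, so every point of $B^\circ$ specializes to a point over $z$. Hence $\dim B^\circ\leq d-1$.

As $Z$ contains no generic point of $X$, we can choose $s\in J_0$ outside the minimal primes of $A$. Let $\Delta\subset B^\circ$ be the preimage of $\{s=0\}$. It is nowhere dense, so $\dim\Delta\leq d-2$. By Krull's theorem its generic points have codimension one, so they are not in $T$. By Lemma~\ref{chain_lem}, there is a prime $\gamma$ of $R$, of height $d-1$, with $s\notin\gamma$. It lies in $U$ and is a closed point of $B^\circ$ outside $\Delta$.

Using Lemma~\ref{avoid_lem}, choose successively homogeneous elements $t_1,\dots,t_{d-1}$ of odd degrees as follows. All of them vanish at $\gamma$, the first one vanishes on the part of $T$ over $Q$, and $t_j$ vanishes at no generic point of $\Delta\cap\{t_1=\dots=t_{j-1}=0\}$. Each step lowers the dimension of this set, so the $d-1$ elements have no common zero on $\Delta$. After raising them to odd powers, they have the same odd degree $a$.

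Put $t_0=s^{2a}$, placed in degree $a$. This section is the product of the function $s^a$ with a section of $\cO_{B_0}(a)$, so it vanishes wherever $s$ does. Where $s$ is a unit, $J_0$ is the unit ideal and $t_0$ does not vanish. This proves (i). It also completes (ii), since $s$ vanishes on $Z\cap Q$.

Finally, the common zeros of $t_0,\dots,t_{d-1}$ have closed image in $Q$. The part of this image outside $S$ contains no generization of $z$, so its closure does not contain $z$. Removing that closure from $Q$ gives (iv).
\end{proof}

By (iv), the $t_j$ generate $\cO_{B_0}(a)$ away from the preimage of $S$. So there is $N\geq1$ with
\begin{equation}\label{N_eq}
\gp^{N-1}J_0^a\,\cO_{B_0}\subset(t_0,\dots,t_{d-1})\,\cO_{B_0}.
\end{equation}
Define
$$J':=(t_0,\dots,t_{d-1})+\gp^NJ_0^a\ \subset A.$$
This ideal is contained in $\gp$ and equals $J^a$ on $Q-S$. It therefore glues with $J^a$ to an ideal on $X_1:=X_0\cup Q$, again called $J'$, with zero set $Z\cap X_1$. The $t_j$ play the role of a reduction in the sense of Northcott and Rees~\cite{NR54}.

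Let $B'$ be the blow-up of $J'$, with exceptional divisor $E'$, and let $P\subset B'$ be the reduced preimage of $S$. Then
$$B'-P=B\qquad\text{and}\qquad E'|_B=aE.$$
Over $Q$, we now regard the $t_j$ as sections of $\cO_{B'}(1)=\cO(-E')$. Over $Q-S$ they are the same sections as before. Let $B'_+$ be the chart over $Q$ on which $t_0$ does not vanish. By (i),
\begin{equation}\label{chart_eq}
B'_+\cap B=\{s\neq0\}\subset U\cap Q.
\end{equation}

\begin{lem}\label{fiber_lem}
The sections $t_0,\dots,t_{d-1}$ define an isomorphism $P\cong\bbP^{d-1}_S$, under which $\cO(E')$ restricts to $\cO(-1)$.
\end{lem}

\begin{proof}
The blow-up of $Q$ along $J_0J'$ maps to $B_0$, and maps onto $B'|_Q$. By~\eqref{N_eq}, on it we have $\gp^NJ_0^a\,\cO\subset\gp\,J'\cO$. So the elements of $\gp^NJ_0^a$, as sections of $\cO_{B'}(1)$, vanish at every point of $P$. The $t_j$ and generators of $\gp^NJ_0^a$ embed $B'|_Q$ in a projective space over $Q$. Hence the $t_j$ alone embed the reduced scheme $P$ as a closed subscheme of $\bbP^{d-1}_S$.

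By properness, $\gamma$ specializes in $B'$ to a point $x$ over $z$. Then $\dim\cO_{B',x}\geq d$. By (iii), the sections $t_1,\dots,t_{d-1}$ vanish at $x$, so $x\in B'_+$. By~\eqref{chart_eq}, and since $s\in\gp$, the set $P\cap B'_+$ is the zero set of the function $s$. Krull's theorem gives $\dim\cO_{P,x}\geq d-1$.

As $z$ is the generic point of $S$, the ring $\cO_{P,x}$ is a local ring of the fiber $P_z\subset\bbP^{d-1}_{k(z)}$. So this fiber is the whole projective space. Being closed, $P$ is all of $\bbP^{d-1}_S$.
\end{proof}

Consider the linear subspaces
$$H=\{t_0=0\}\subset P,\qquad\Lambda=\{t_0=t_1=0\}\subset P.$$
By (ii), the closure of $T$ in $B'$ meets $P$ inside $\Lambda$. So $T\cup\Lambda$ and $T':=T\cup H$ are closed in $B'$.

\begin{proof}[Proof of property \textup{(b)} for $J'$]
A point of $H$ is a proper specialization of the generic point of $P$, and the latter lies in the Cartier divisor $E'$. So $T'$ has codimension at least two.

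The scheme $B'-T'$ is the union of $B-T$ and $B'_+$. On the first we have $E'=2aD$. On the second, $E'=\operatorname{div}(t_0)=2\operatorname{div}(s^a)$. By~\eqref{chart_eq}, both $aD$ and $\operatorname{div}(s^a)$ are zero on the intersection. They glue to a Cartier divisor $D'$ on $B'-T'$, zero on $U$, with $E'=2D'$.
\end{proof}

\begin{proof}[Proof of property \textup{(a)} for $J'$]
Fix $K$ and put $M=\cO(E')$. Since $a$ is odd, (W3) and property (a) for $J$ show that $\Wc^*(B;M)\to\Wc^*(U)$ is split surjective. It suffices to show the same for $\Wc^*(B';M)\to\Wc^*(B;M)$. Equivalently, we must show that
\begin{equation}\label{goal_eq}
\Wc^*(P;M)\too\Wc^*(B';M)
\end{equation}
is split injective. If $d$ is even, the source is zero by Lemmas~\ref{fiber_lem} and~\ref{proj_lem}.

Let $d$ be odd, so that $d\geq3$. We have two vanishing results, for different twists:
$$\Wc^*(H;M)=0\qquad\text{and}\qquad\Wc^*(P-\Lambda)=0.$$
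The first is Lemma~\ref{proj_lem} for $H\cong\bbP^{d-2}_S$, and the second is Lemma~\ref{complement_lem}.

The closed subset $P-\Lambda$ of $B'-(T\cup\Lambda)$ has complement $B-T$. By the second vanishing, the composition of restrictions
$$\Wc^*\big(B'-(T\cup\Lambda)\big)\too\Wc^*(B'-T')\too\Wc^*(B-T)$$
is bijective. So the second arrow is split surjective. On $B'-T'$ we have $M=\cO(D')^{\otimes2}$. By (W3), the restriction $\Wc^*(B'-T';M)\to\Wc^*(B-T;M)$ is split surjective too. Hence the bottom arrow is split injective in the commutative square
$$
\xymatrix{\Wc^*(P;M)\ar[r]\ar[d]&\Wc^*(B';M)\ar[d]\\
\Wc^*(P-H;M)\ar[r]&\Wc^*(B'-T';M).}
$$
By the first vanishing, the left arrow is bijective. Therefore the top arrow, which is~\eqref{goal_eq}, is split injective.
\end{proof}

This completes the proof of Main Lemma~\ref{main_lem}.

\section{The Main Theorem in the non-regular case}\label{main_sec}

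\begin{proof}[Proof of Main Theorem~\ref{main_thm}]
The unit ideal is good on $U$. As $X$ is noetherian, there is a maximal open subset containing $U$ that carries a good ideal. By Main Lemma~\ref{main_lem}, it is $X$. Use this ideal to give $Z$ its scheme structure. Property (a) provides $\sigma$, and Proposition~\ref{formula_prop} gives
$$\partial=\partial\,\tilde\upsilon^*\sigma=\iota_*\tilde\pi_*\tilde\iota^*\sigma.\qedhere$$
\end{proof}

With one more push-forward, the codimension hypothesis disappears as well.

\begin{cor}\label{any_cor}
Let $Z\subset X$ be any closed subset. Apply the Main Theorem to $Z\times0\subset X\times\bbA^2$ and to the dualizing complex $K_{X\times\bbA^2}$, and let $\sigma,\tilde\iota,\tilde\pi$ refer to that blow-up. Let $j:U\to(X\times\bbA^2)-(Z\times0)$ be the zero section, a closed immersion. Identifying $Z\times0$ with $Z$, the map $\delta:\Wc^i(U)\to\Wc^{i+1}(Z)$ is
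$$\delta=\tilde\pi_*\circ\tilde\iota^*\circ\sigma\circ j_*\,.$$
\end{cor}

\begin{proof}
The subset $Z\times0$ has codimension at least two. Apply the naturality in (W2) to the zero section $X\to X\times\bbA^2$.
\end{proof}

\begin{rem}
For a regular immersion of even codimension, Lemma~\ref{proj_lem} shows that $\tilde\upsilon^*$ is bijective for the given scheme structure, even if $X$ is singular. For a regular immersion of odd codimension, one can therefore use $\bbA^1$ and the ordinary blow-up in Corollary~\ref{any_cor}. If $X$ and $Z$ are regular, that formula involves only regular schemes.
\end{rem}

\section{The case of Hermitian $K$-theory}\label{GW_sec}

In this section $X$ is regular and connected, $K=L$ is a line bundle, and $Z$ has codimension at least two. Let $\GW^{[n]}_i(V;M)$ be the coherent Grothendieck--Witt groups with values in $K_V\otimes M$~\cite[\S\,9]{Sch17}, and let $G_i(V)$ be the $K$-theory of coherent sheaves. For $i<0$ we have $G_i=0$ and $\GW^{[n]}_i=\Wc^{n-i}$~\cite[Prop.~6.3]{Sch17}.

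Properties (W1)--(W3) hold for these groups, with $\delta$ preserving $n$ and lowering $i$ by one; see~\cite{HX23}, \cite[Thm.~9.19]{Sch17} and~\cite[Thm.~5.1]{Xie20}. We also use the exact Bott sequence~\cite[Thm.~6.1]{Sch17}
$$G_i(V)\xrightarrow{\ \sH\ }\GW^{[n+1]}_i(V;M)\xrightarrow{\ \eta\ }\GW^{[n]}_{i-1}(V;M)\xrightarrow{\ \sF\ }G_{i-1}(V)\xrightarrow{\ \sH\ }\cdots$$
Its maps commute with restrictions and push-forwards, and up to sign with $\delta$.

\begin{cons}\label{explicit_cons}
Infinitely many prime divisors pass through each generic point of $Z$. So there are two effective divisors containing $Z$ and having no common component. They are the zero schemes of sections $f$ and $g$ of line bundles $L_1$ and $L_2$.

Let $I$ be the radical ideal of $Z$, let $Y$ be the blow-up of $I$, and let $\Theta\subset Y$ be its exceptional divisor, with equation $e$. Put $\mathfrak a=\bigcup_m\big((f,g)\cO_Y:e^m\big)$ and choose $N\geq1$ with $e^{N-1}\mathfrak a\subset(f,g)\cO_Y$. We give $Z$ the scheme structure defined by
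$$J=(f^2,g)+I^{2N}.$$
\end{cons}

To describe $\Bl$, put $\cM=L_1(-N\Theta)$ and $\cN=L_2(-2N\Theta)$ on $Y$. For $q=1,2$, let $\bbV_q$ be the total space of $\cM^{\otimes q}\oplus\cN$. Let $\Omega_q\subset\bbV_q$ be the closure of the section $(f^q/e^{qN},\,g/e^{2N})$ over $U$. It is an integral scheme, and the complement of $U$ in it is the preimage $\Gamma_q$ of $\Theta$. Squaring the first coordinate gives a finite surjection $\phi:\Omega_1\to\Omega_2$, which is the identity on $U$.

The scheme $\Omega_2$ is the open subset of $\Bl$ on which $I^{2N}$ generates $J\cO_{\Bl}$. Indeed, both are covered by the spectra of the rings $\cO_X[I/b,\,f^2/b^{2N},\,g/b^{2N}]$, for local sections $b$ of $I$. On $\Omega_2$ we have $E=2N\Theta$. Put $C=\Bl-\Omega_2\subset E$. We give $C$ and $\Gamma_q$ their reduced structures.

\begin{lem}\label{geometry_lem}
\textup{(i)} There is a reduced closed subscheme $\Sigma\subset\Theta$ with $\Gamma_q=\bbV_q|_\Sigma$ for $q=1,2$.

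\textup{(ii)} The scheme $C$ is a $\bbP^1$-bundle over $Z_{\mathrm{red}}$, and $\cO(E)$ restricts to $\cO(-1)$ on it.
\end{lem}

\begin{proof}
(i) On $\Omega_1$, both $f$ and $g$ are divisible by $e^N$. So $e^{N-1}\mathfrak a\,\cO_{\Omega_1}\subset e^N\cO_{\Omega_1}$, and $\mathfrak a$ vanishes on $\Gamma_1$. Let $\xi$ be a generic point of $\Gamma_1$, with image $v\in Y$. Then $v$ lies both in $\Theta$ and in the closure of $\{f=g=0\}\cap U$. Hence $\dim\cO_{Y,v}\geq3$. The dimension formula~\cite[Thm.~15.6]{Matsumura} reads
$$1=\dim\cO_{\Omega_1,\xi}=\dim\cO_{Y,v}-\trdeg_{k(v)}k(\xi).$$
So the transcendence degree is at least two, and $\xi$ is the generic point of the fiber of $\bbV_1$ over $v$. This proves the claim for $\Gamma_1$. It follows for $\Gamma_2=\phi(\Gamma_1)$.

(ii) On $C$, the sections $f^2$ and $g$ generate $\cO(-E)$, and they embed $C$ as a closed subscheme of a $\bbP^1$-bundle over $Z_{\mathrm{red}}$. It suffices to show that the fiber $C_z$ is the whole line at each generic point $z$ of $Z$.

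Embed $\Bl_z$ in projective space by $f^2$, $g$ and generators of $I^{2N}$, so that $C_z$ is its intersection with the line $\ell$ on which the latter coordinates vanish. The dimension formula, at a generic point of $E$ over $z$, gives $\dim\Bl_z\geq1$. So we are done if $\Bl_z=C_z$. Otherwise $\Bl_z$ contains a point of $\Gamma_2$, lying over some $v\in\Sigma$. By (i), it then contains the image of the whole affine plane over $v$. On this plane the first two coordinates are arbitrary and the others are fixed. The closure of its image contains $\ell$.
\end{proof}

\begin{lem}\label{square_lem}
If $x\in\GW^{[n]}_i(\Gamma_1)$ satisfies $\sF(x)=0$, then $\phi_*(x)=0$ in $\GW_i^{[n]}(\Gamma_2)$.
\end{lem}

\begin{proof}
By Lemma~\ref{geometry_lem}, $\Gamma_q$ is the total space of $\cM^{\otimes q}$ over the total space of $\cN|_\Sigma$. Complete it to a $\bbP^1$-bundle $P_q$ by adding a section $\infty$. Squaring extends to a finite morphism $\bar\phi:P_1\to P_2$ with $\bar\phi^*(\infty)=2\infty$.

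Push-forward from $\infty$ to $P_1$ is split by push-forward to the base. So restriction from $P_1$ to $\Gamma_1$ is surjective, by (W2). By (W3), this remains true for the twist $\cO(2\infty)$.

By the Bott sequence, $x=\eta x'$ for some $x'$. Extend $x'$ to $x''\in\GW^{[n+1]}_{i+1}(P_1;\cO(2\infty))$. Then $\phi_*(x)$ is the restriction of $\eta\,\bar\phi_*(x'')$. This class is zero, because $\eta$ vanishes on the groups of $(P_2;\cO(\infty))$ by Lemma~\ref{proj_lem}.
\end{proof}

We still need the analogue of Proposition~\ref{formula_prop}. Let $\theta$ be the line bundle $\cO(-E)$ with the symmetric form $\cO(-E)\otimes\cO(-E)\to\cO(-E)$ induced by $\cO(-E)\subset\cO_{\Bl}$. It is nondegenerate on $U$. Its cone $\kappa$ is the Koszul complex of $E$, a symmetric space for the duality shifted by one. We define
$$\tilde\iota^*:\GW^{[n]}_i(\Bl;\cO(E))\too\GW_i^{[n+1]}(E)$$
as multiplication by $\kappa$, followed by the inverse of d\'evissage. On Witt groups this is the pull-back used above, by the proof of~\cite[Lemma~4.2]{BC09}. The next lemma is the codimension one formula of Huang and Xie~\cite[\S\,7]{HX23}. We include a proof because $\Bl$ is singular here.

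\begin{lem}\label{eta_lem}
For $y\in\GW^{[n]}_i(\Bl;\cO(E))$, the map $\delta$ of the pair $(\Bl,E)$, with trivial twist, satisfies $\delta(\tilde\upsilon^*y)=\pm\,\eta\,\tilde\iota^*(y)$.
\end{lem}

\begin{proof}
Let $\cV$ be the dg category of bounded complexes of vector bundles on $\Bl$, with duality valued in $\cO(-E)$. Let $\cV_E$ consist of those that are acyclic on $U$. Multiplication by $y$ maps the localization sequence of $\cV_E\subset\cV$~\cite[Thm.~6.6]{Sch17} to the coherent one, up to sign, and sends $\theta\in\GW_0^{[0]}(\cV/\cV_E)$ to $\tilde\upsilon^*y$. So it suffices to prove $\delta(\theta)=\pm\eta\kappa$.

Let $\mathcal C\subset\Fun([1],\cV)$ consist of the arrows with cone in $\cV_E$, and consider
$$
\xymatrix{\cV_E\ar[r]\ar[d]&\Fun([1],\cV_E)\ar[d]\\ \cV\ar[r]&\mathcal C,}
$$
where the horizontal functors send an object to its identity. Via the cone functor, both rows have quotient $\cV_E$ with its duality shifted by one. So the square of Grothendieck--Witt spectra is homotopy cartesian. The boundary map of the top row is $\pm\eta$; see the proof of~\cite[Thm.~6.1]{Sch17}. Both columns have quotient $\cV/\cV_E$.

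The arrow $\cO(-E)\to\cO_{\Bl}$ is a symmetric space in $\mathcal C$, with images $\kappa$ and $\theta$ in the two quotients. Hence $\eta\kappa$ and $\delta(\theta)$ are both, up to sign, its Mayer--Vietoris boundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{GW_thm}]
Assume (ii). Then $\pi_*\sF(y)\in G_i(X)=K_i(X)$ extends $\sF(w)$, which proves (i). The formula for $\partial(w)$ follows from Lemma~\ref{eta_lem} by pushing forward along $\pi$.

Assume (i). Pulling back an extension of $\sF(w)$ from $K_i(X)$, we see that $\sF(w)$ extends to the $G$-theory of $\Omega_1$ and of $\Bl$. So $\sF$ kills the boundaries of $w$ in these two schemes, for any twist trivialized on $U$. Let
$$x\in\GW^{[n]}_{i-1}(E;\cO(E))$$
be the boundary of $w$ in $\Bl$. We have $\sF(x)=0$, and we must show that $x=0$. If $Z$ is regular of even codimension, with its reduced structure, this follows directly from Lemma~\ref{proj_lem}.

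Now take the structure of Construction~\ref{explicit_cons}. The untwisted boundary of $w$ in $\Omega_2$ is the image under $\phi_*$ of its boundary in $\Omega_1$. It vanishes by Lemma~\ref{square_lem}, so $w$ extends to $\Omega_2$. Since $E=2N\Theta$ on $\Omega_2$, it also extends for the twist $\cO(E)$, by (W3). Thus $x$ vanishes on $E-C$. Write $x=j_*(x')$, where $j:C\to E$ is the inclusion and $x'\in\GW^{[n]}_{i-1}(C;\cO(E))$.

The map $j_*$ is injective on $G$-theory. Indeed, its composition with
$$G_*(E)\too G_*(Z)^2,\qquad u\mapsto\big(\tilde\pi_*(u),\,\tilde\pi_*(u\otimes\cO(-E))\big)$$
is bijective, by Lemma~\ref{geometry_lem}\,(ii) and the projective bundle theorem~\cite[\S\,7, Prop.~4.3]{Quillen73}. So $\sF(x')=0$. By Lemma~\ref{proj_lem}, applied to $C$, we get $x'=0$ and hence $x=0$.
\end{proof}

\begin{rem}
For $i<0$, condition (i) always holds. So for regular $X$, every Witt class on $U$ extends to the blow-up of the explicit ideal $(f^2,g)+I^{2N}$. Theorem~\ref{GW_thm} concerns homotopy groups only; unlike~\cite{HX23}, we make no claim about maps of spectra.
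\end{rem}

\appendix
\section{Projective bundles and prime ideals}\label{app}

We keep Notation~\ref{W_nota} and its analogue for $\GW$, with $X$ as in Setup~\ref{setup}. Let $S$ be of finite type over $X$. For Witt groups of vector bundles, the first lemma is due to Walter~\cite{Walter03}; see also~\cite{Nenashev09}. The same method applies to coherent sheaves.

\begin{lem}\label{proj_lem}
Let $p:P\to S$ be the projective bundle of a vector bundle of even rank $2r\geq2$. Let $M=p^*M_0\otimes\cO(m)$ with $m$ odd. Then $\Wc^*(P;M)=0$. On the groups $\GW^{[*]}_*(P;M)$, the map $\eta$ is zero and $\sF$ is injective.
\end{lem}

\begin{proof}
The bundle $\omega_p$ has degree $-2r$ on the fibers. By (W3), we may assume that $K_P\otimes M=p^*K'\otimes\cO(-1)$ for a dualizing complex $K'$ on $S$. The duality then exchanges the subcategories $p^*\Db(S)\otimes\cO(j)$ and $p^*\Db(S)\otimes\cO(-1-j)$ of the coherent derived category $\Db(P)$.

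By the Koszul resolution of the diagonal, these subcategories generate $\Db(P)$ for $-r\leq j<r$. Let $\mathcal A$ be generated by those with $0\leq j<r$. Its dual is generated by the remaining ones. There are no nonzero morphisms from $\mathcal A$ to its dual, since $Rp_*\cO(k)=0$ for $-2r<k<0$.

By additivity~\cite[Prop.~6.8]{Sch17}, the hyperbolic functor gives isomorphisms $K_i(\mathcal A)\cong\GW_i^{[n]}(P;M)$ for all $n$ and $i$, where $K$-theory is connective. Taking $i<0$ shows that the Witt groups vanish. Moreover $\sH$ is surjective, so the Bott sequence gives the other claims.
\end{proof}

\begin{lem}\label{complement_lem}
Let $d\geq3$ be odd, let $P=\bbP^{d-1}_S$, and let $\Lambda\subset P$ be the zero scheme of two coordinates. Then $\Wc^*(P-\Lambda)=0$.
\end{lem}

\begin{proof}
Let $\tilde P$ be the blow-up of $P$ along $\Lambda$, with exceptional divisor $\Theta$. It is a $\bbP^{d-2}$-bundle over $\bbP^1_S$, in which $\Theta$ is a relative hyperplane. So $\Wc^*(\tilde P;\cO(\Theta))=0$ by Lemma~\ref{proj_lem}. Also $\Theta$ is a $\bbP^1$-bundle over $\Lambda$ with $\cO(\Theta)|_\Theta=\cO(-1)$, so $\Wc^*(\Theta;\cO(\Theta))=0$. Conclude by (W2), since $\tilde P-\Theta=P-\Lambda$.
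\end{proof}

\begin{lem}\label{avoid_lem}
Let $\mathcal R$ be a graded ring generated by $\mathcal R_1$ over $\mathcal R_0$. Let $T\subset\Proj\mathcal R$ be closed and let $x_1,\dots,x_m$ be points outside $T$. For all large $n$, some element of $\mathcal R_n$ vanishes on $T$ and at none of the $x_j$.
\end{lem}

\begin{proof}
An element that does not vanish at a point does not vanish at its generizations. So we may assume that no $x_j$ specializes to another. For each $j$, choose a homogeneous element that vanishes on $T$ and at the other points, but not at $x_j$. Bring it to degree $n$ by multiplying with a power of an element of $\mathcal R_1$ that does not vanish at $x_j$. Add these $m$ elements.
\end{proof}

\begin{lem}\label{chain_lem}
Let $R$ be a noetherian local ring of dimension $d\geq1$, and let $s\in R$ lie in no minimal prime. Then some prime of height $d-1$ does not contain $s$.
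\end{lem}

\begin{proof}
Take a chain of primes $\gp_0\subsetneq\dots\subsetneq\gp_d$. Suppose that $0<j<d$ and $s\notin\gp_{j-1}$. Infinitely many primes lie strictly between $\gp_{j-1}$ and $\gp_{j+1}$. Those containing $s$ are minimal over $\gp_{j-1}+(s)$, so they are finite in number. We can thus replace $\gp_j$ by a prime not containing $s$. Do this for $j=1,\dots,d-1$ in turn.
\end{proof}

\end{document}
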